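\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=8mm,noitemsep}

\title[Hamilton paths with prescribed ends in lattice quotients]{Hamilton paths with prescribed ends \\ in lattice quotients of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cover graphs of the lattice quotients of the weak order on permutations are the graphs of the quotientopes of Pilaud and Santos.
Hoang and M\"utze proved that each of them has a Hamilton path.
We show that, with finitely many exceptions, both ends of the path can be prescribed, and that parity is the only obstruction.
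Specifically, the graph of every quotientope of dimension at least~47 is Hamilton-connected if it is not bipartite, and Hamilton-laceable if it is bipartite.
We also characterize the congruences for which the second case occurs.
Some bound on the dimension is needed, as the statement fails for the 3-dimensional associahedron.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be the set of permutations of $[n]:=\{1,\ldots,n\}$.
Comparing permutations by inclusion of their inversion sets turns $S_n$ into a lattice, the \emph{weak order}.
An equivalence relation on~$S_n$ that respects joins and meets is a \emph{lattice congruence}, and its classes form a \emph{lattice quotient}.
We call the undirected cover graph of this lattice a \emph{quotient graph}.
Pilaud and Santos~\cite{PS} realized every quotient graph as the graph of a polytope, a \emph{quotientope}.
Examples are hypercubes, permutahedra, associahedra, and the flip graphs of permutrees and of several families of rectangulations.

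Using the zigzag framework of~\cite{HHMW}, Hoang and M\"utze~\cite{HM} proved that every quotient graph has a Hamilton path, and they conjectured that there is also a Hamilton cycle.
Their theorem was extended to quotients of certain acyclic reorientation lattices~\cite{CHMMM} and to quotients of lattices of regions of supersolvable arrangements~\cite{BCMMM}.
In all of these results, the path starts at a distinguished vertex and ends wherever the construction takes it.
Hamilton cycles were found for associahedra~\cite{Luc,HN} and for graphs of regions of supersolvable arrangements~\cite{BCMMM,KSSW}.
Recently, Backman, Hoang, and Poliakova~\cite{BHP} introduced phase-switching edges as a general tool for closing zigzag paths into cycles, and applied it to 2-associahedra.

We are interested in a stronger property.
A graph is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path.
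A bipartite graph is \emph{Hamilton-laceable} if this holds for any two vertices from different color classes.
For a flip graph, this means that the first and last object of a Gray code can be chosen freely, subject to parity.
Naddef and Pulleyblank~\cite{NP} proved that the graph of a $0/1$-polytope is a hypercube or Hamilton-connected.
Tchuente~\cite{Tch} proved that permutahedra of dimension at least~3 are Hamilton-laceable, and a theorem of Chen and Quimpo~\cite{CQ} settles products of edges and polygons.

\subsection{Our results}

Our main result is that the graph of every quotientope of dimension at least~47 is Hamilton-connected or Hamilton-laceable (Theorem~\ref{thm:main}).
No assumption is made on the congruence.
In particular, up to isomorphism only finitely many quotient graphs have neither property.
Which of the two cases occurs can be read off from the congruence (Theorem~\ref{thm:bip}), and this confirms the description of the bipartite quotient graphs proposed in~\cite[Section~6]{HM}.
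Our proof needs Hamilton cycles in quotient graphs of all dimensions at least~2 and in many of their subgraphs, and we construct those along the way (Corollary~\ref{cor:cycle} and Lemma~\ref{lem:union}).

The conclusion of the main theorem fails in dimensions~2 and~3 (Remark~\ref{rem:small}).
We expect it to hold from dimension~4 on, but we do not prove this, and the dimensions $4,\ldots,46$ remain open.

\subsection{Outline of this paper}

Section~\ref{sec:recap} collects the known results that we use.
In Section~\ref{sec:ladders} we describe how a quotient graph is built from a smaller one, using the rails and ladders of~\cite{HM}, and we lift cycles through this construction.
The main theorem is proved in Section~\ref{sec:paths}.
There we split the graph into a sparse part that contains the prescribed vertices~$s$ and~$t$, and a remainder that is spanned by one cycle.
We cover the sparse part by an $s$--$t$ path and many cycles, and then glue all of them to the remainder.
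Section~\ref{sec:open} lists some open questions.

\section{Recap: Fences and quotientopes}
\label{sec:recap}

We follow the terminology of~\cite{HM}, and we write $\left]a,b\right[:=\{a+1,\ldots,b-1\}$.
A cover edge of the weak order that transposes the values $a<b$ is an \emph{$(a,b)$-edge}.
Given a congruence, it is a \emph{bar} if its ends are equivalent, and the quotient graph arises by contracting all bars.
For $L\subseteq\left]a,b\right[$, the \emph{fence} $f(a,b,L)$ consists of those $(a,b)$-edges for which $L$ is the set of values from $\left]a,b\right[$ to the left of the transposed pair.
By Reading's description of congruences~\cite{Rea} (see~\cite[Theorem~4]{HM}), either all edges of a fence are bars, and we call it \emph{contracted}, or none of them is.
Moreover, we have the following \emph{forcing rule}: if $a\le c<d\le b$ and $f(c,d,L\cap\left]c,d\right[)$ is contracted, then so is $f(a,b,L)$.

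A congruence is \emph{essential} if no fence $f(a,a+1,\emptyset)$ is contracted.
Every quotient graph is isomorphic to that of an essential congruence~\cite[Lemma~17]{HM}.
We therefore fix an essential congruence on~$S_n$.
For $m\le n$, its \emph{restriction} to~$S_m$ contracts the same fences $f(a,b,L)$ with $b\le m$, and we write $G_m$ for the quotient graph of the restriction.

\begin{lemma}[{\cite{PS} and \cite[Lemmas~8, 9 and~20]{HM}}]
\label{lem:known}
The graphs $G_m$ have the following properties.
\begin{enumerate}
\item $G_m$ is the graph of an $(m-1)$-dimensional polytope, in which every edge that comes from an $(a,b)$-edge is parallel to $e_a-e_b$.
\item The neighbors of a class~$x$ are obtained by transposing a descent of $\min(x)$ or an ascent of $\max(x)$.
\item Deleting the value~$m$ maps each class of~$S_m$ onto a class of~$S_{m-1}$.
\end{enumerate}
\end{lemma}

By~(i), every edge of~$G_m$ has a well-defined \emph{label} $(a,b)$, and the labels at a vertex are distinct.
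Every 2-face has at most six vertices, as a plane contains at most three of the directions $e_a-e_b$.
By~(i) and~(ii), all degrees lie between $m-1$ and $2(m-1)$, and each value occurs in at most four of the labels at a vertex.
Being a cover graph, $G_m$ has no triangles.

Part~(iii) defines a \emph{projection} from $G_m$ to~$G_{m-1}$, which sends adjacent vertices to adjacent or equal vertices.
For $j\le m$ and $Y\subseteq V(G_j)$, we let $Y^{(m)}$ be the set of vertices of~$G_m$ that are sent to~$Y$ by repeated projection.

The congruence has a \emph{loop at~$c$} if $f(c-1,c+1,\emptyset)$ and $f(c-1,c+1,\{c\})$ are both contracted.
In this case $G_n$ is the Cartesian product of the quotient graphs given by the fences within $\{1,\ldots,c\}$ and within $\{c,\ldots,n\}$.
Conversely, any two essential congruences can be joined by a loop in this way~\cite[Lemma~17 and Section~4.6]{HM}.
For products of small factors we use the following result.

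\begin{theorem}[\cite{CQ}]
\label{thm:CQ}
A connected Cayley graph of degree at least~3 on a finite abelian group is Hamilton-connected if it is not bipartite, and Hamilton-laceable otherwise.
\end{theorem}

\section{Rails, ladders, and cycles}
\label{sec:ladders}

\subsection{Preliminaries}

Let $x$ be a vertex of~$G_{m-1}$.
The \emph{rail} $r(x)$ is the subgraph of~$G_m$ induced by $\{x\}^{(m)}$.
For an edge~$xy$ of~$G_{m-1}$, the \emph{ladder} of~$xy$ is the subgraph induced by $\{x,y\}^{(m)}$, and its edges between $r(x)$ and~$r(y)$ are the \emph{rungs}.

\begin{lemma}
\label{lem:ladder}
Rails and ladders have the following structure.
\begin{enumerate}
\item Every rail is a chain of the quotient, so it is a path.
Its edges have labels $(c,m)$ with distinct~$c$, and $c=m-1$ occurs.
We call $c$ the \emph{value} of the edge.
\item If $xy$ has label $(a,b)$, then so do all rungs of its ladder.
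They form an order-preserving matching that joins the two bottom vertices and the two top vertices, so consecutive rungs divide the ladder into cycles, called \emph{cells}.
With at most one exception, each cell is a \emph{square}, i.e., a 4-cycle whose two rail edges have the same value.
The rail edges of the \emph{exceptional cell} are an edge of value~$b$ on each rail, and an edge of value~$a$ on one or both rails.
\item Each vertex of~$r(x)$ is incident with a rung in all but at most one of the ladders at~$x$.
\item Each edge of~$r(x)$ lies in a square in all but at most four of the ladders at~$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\pi\in x$, inserting $m$ in all positions of~$\pi$ gives the interval $[\pi m,m\pi]$ of the weak order, which is a chain.
Its image in the quotient is an interval, and by Lemma~\ref{lem:known}~(iii) it is all of $\{x\}^{(m)}$.
Hence $r(x)$ arises from this chain by contracting bars.
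As the congruence is essential, (i) follows.

For~(ii), choose $\pi\in x$ and $\rho\in y$ that differ in a transposition of adjacent entries $a<b$, say $\pi<\rho$.
In the same way, the ladder arises by contracting the bars of $[\pi m,m\rho]$.
This interval consists of the chains of~$\pi$ and~$\rho$, joined by $(a,b)$-edges that are not bars.
These edges divide it into one 4-cycle for each $c\in[m-1]\setminus\{a,b\}$, and one 6-cycle.
The two $(c,m)$-edges of a 4-cycle belong to the same fence, and so do the two $(b,m)$-edges of the 6-cycle.
If the latter are bars, then by the forcing rule the two $(a,m)$-edges of the 6-cycle are bars as well.
This proves~(ii).

By~(ii), a vertex without a rung in the ladder of~$xy$ lies between two rail edges whose values form the label of~$xy$.
A rail edge that is not in a square has its value in the label of~$xy$.
Thus (iii) and~(iv) follow from the properties of labels noted after Lemma~\ref{lem:known}.
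\end{proof}

The \emph{height} of a vertex is its distance from the bottom of its rail.
A rail is \emph{even} or \emph{odd} according to its number of vertices.
The two rails of a ladder differ in size by at most one, and if they have the same size, then every rung joins two vertices of the same height.

\begin{lemma}
\label{lem:fiber}
Let $z\in V(G_j)$ and $x\in\{z\}^{(m)}$.
Then $x$ has at least $m-j$ neighbors in $\{z\}^{(m)}$.
For every neighbor~$z'$ of~$z$, there is at most one edge from~$x$ to $\{z'\}^{(m)}$, and it has the same label as~$zz'$.
This edge exists for all but at most $m-j$ of the neighbors~$z'$.
\end{lemma}

\begin{proof}
Use induction on~$m$ and Lemma~\ref{lem:ladder}.
An end of a rail has one neighbor on the rail and a rung in every ladder.
An inner vertex has two neighbors on the rail and lacks at most one rung.
\end{proof}

\subsection{Bipartite quotient graphs}

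\begin{theorem}
\label{thm:bip}
For an essential congruence on~$S_n$, the following are equivalent:
\begin{enumerate}
\item $G_n$ is bipartite.
\item $G_n$ contains no 5-cycle.
\item For all $a<b$, either all fences $f(a,b,L)$ are contracted or none of them is.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (i) implies~(ii).
If (iii) fails, then there are $a<c<b$ and a set $L\not\ni c$ such that exactly one of $f(a,b,L)$ and $f(a,b,L\cup\{c\})$ is contracted.
Take an $(a,c)$-edge of~$S_{b-1}$ with the values of~$L$ to the left of the pair and all other values to the right.
The two $(a,b)$-edges of the corresponding 6-cycle in~$S_b$ belong to these two fences, so exactly one of them is a bar.
By the forcing rule, no other edge of this cycle is a bar.
Hence $G_b$ contains a 5-cycle.
The bottom vertices of the rails form a copy of $G_{m-1}$ in~$G_m$, so $G_n$ contains a 5-cycle too.

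If (iii) holds, then the two rails of every ladder have the same size.
Adding heights modulo~2 therefore turns a proper 2-coloring of~$G_{m-1}$ into one of~$G_m$, and (i) follows by induction.
\end{proof}

\subsection{Lifting cycles}

As in~\cite{HHMW,HM}, a path in~$G_{m-1}$ lifts to a \emph{zigzag} in~$G_m$, which traverses the corresponding rails alternately upwards and downwards.
We combine this with the standard operation of joining cycles along 4-cycles; see e.g.~\cite{CSW,KSSW}.
Suppose that the two rail edges of a square belong to two disjoint cycles, or to a path and a cycle that are disjoint.
Replacing these edges by the two rungs of the square \emph{glues} them into one cycle, or into one path with the same ends as before.
A \emph{domino} is a single rail edge.
For gluing, we regard it as a cycle of length two.

For $m\ge4$ we define
\[
P_m:=\begin{cases}\{m-3,m-2,m-1\}&\text{if no fence $f(m-3,m,L)$ is contracted,}\\ \{m-1\}&\text{otherwise.}\end{cases}
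\]
By the forcing rule, every rail of~$G_m$ has an edge of each value in~$P_m$.
We call these edges the \emph{ports} of the rail.
A rail is \emph{open} in a subgraph if the subgraph contains more than half of its ports.

\begin{lemma}
\label{lem:lift}
Let $C$ be an edge or a cycle in~$G_{m-1}$.
Then $V(C)^{(m)}$ is spanned by a cycle~$D$.
If there is no loop at~$m-1$ and $V(C)=Y^{(m-1)}$ for some $Y\subseteq V(G_{m-4})$, then we can ensure that all but at most three of the rails over~$C$ are open in~$D$.
\end{lemma}

Case~1 of the proof is a variant of the parity corrections in~\cite{HN,BHP}.
It uses three consecutive rails, whereas a phase-switching edge uses two.

\begin{proof}
If $C$ is an edge or an even cycle, then a zigzag closes up to a cycle that contains all rails.
So let $C$ be an odd cycle.
For $x\in V(C)$, let $y$ and~$z$ be its neighbors on~$C$.
Call an edge of~$r(x)$ \emph{blocked} if it lies in the exceptional cells of the ladders of both $xy$ and~$xz$.
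By Lemma~\ref{lem:ladder}~(iii), each rail has at most one blocked edge.

\textbf{Case 1:} Some rail $r(x)$ over~$C$ is odd.
The perfect matchings of $r(x)$ minus its bottom and of $r(x)$ minus its top have no common edge.
Hence one of them, say the first, has no blocked edge.
The path $C-x$ has an even number of vertices, so it lifts to a zigzag from the bottom of~$r(y)$ to the bottom of~$r(z)$.
Close it through the bottom of~$r(x)$, and glue each domino of the matching to $r(y)$ or~$r(z)$.
All rails except these three are contained in the resulting cycle.

\textbf{Case 2:} All rails over~$C$ are even.
Then they have the same size.
Every ladder contains a square, and every exceptional cell is a 6-cycle, with a rung missing at one height.
If $r(x)$ has a blocked edge, then by Lemma~\ref{lem:ladder}~(iii) the missing heights for $xy$ and~$xz$ differ by exactly one.
As $C$ is odd, this cannot happen at every vertex, so we can choose $x$ such that $r(x)$ has no blocked edge.
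For each edge in the perfect matching of the path $C-x$, take the cycle formed by its two rails and its bottom and top rung.
Glue consecutive cycles along squares.
This does not affect $r(y)$ and~$r(z)$, so we can glue the dominoes of the perfect matching of~$r(x)$ to these two rails.
Every other rail loses at most one edge.

It remains to show that $|P_m|=3$ in Case~2 under the additional assumptions.
Take a permutation from a class in~$Y$, and append $m-3,m-2,m-1$ in any order.
The rails of the six resulting permutations have the same size.
By the proof of Lemma~\ref{lem:ladder}, transposing adjacent entries $a<c$ can change the size of the rail only through the $(a,m)$-edge, whose fence changes from $f(a,m,L)$ to $f(a,m,L\cup\{c\})$.
Consequently, for each $a\in\{m-3,m-2\}$, either all fences $f(a,m,L)$ are contracted or none is.
For $a=m-2$ none is, as there is no loop at~$m-1$.
If all were contracted for $a=m-3$, then by the forcing rule every rail would have exactly three vertices, which contradicts the assumption of Case~2.
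\end{proof}

Repeated application of Lemma~\ref{lem:lift} gives the following.

\begin{corollary}
\label{cor:cycle}
If $C$ is an edge or a cycle in~$G_j$ and $m>j$, then $V(C)^{(m)}$ is spanned by a cycle.
In particular, as $G_2$ is an edge, $G_m$ has a Hamilton cycle for $m\ge3$.
\end{corollary}

\begin{lemma}
\label{lem:units}
For $m\ge2$, the vertices of~$G_m$ can be partitioned into edges and at most one 5-cycle.
\end{lemma}

\begin{proof}
If $G_m$ has an even number of vertices, take every second edge of a Hamilton path.
Otherwise $m\ge3$ and some rail is odd.
If all rails are odd, apply induction to the copy of~$G_{m-1}$ formed by the bottom vertices, and cover the rest by dominoes.
In the remaining case, a Hamilton cycle of~$G_{m-1}$ (or the graph~$G_2$, if $m=3$) has an edge~$xy$ whose rails differ in size.
The ladder of~$xy$ can be partitioned into its exceptional cell, which is a 5-cycle, and rungs.
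The other rails are spanned by a zigzag with an even number of vertices, which has a perfect matching.
\end{proof}

\begin{lemma}
\label{lem:union}
Suppose that $j\le m-4$, that $2^{m-1-j}\ge 2j+4$, and that there is no loop at~$m-1$.
If $Y\subseteq V(G_j)$ is nonempty, induces a connected subgraph, and can be partitioned into edges and cycles, then $Y^{(m)}$ is spanned by a cycle.
\end{lemma}

\begin{proof}
For each part~$A$ of the partition, Corollary~\ref{cor:cycle} and Lemma~\ref{lem:lift} give a cycle on~$A^{(m)}$ in which at most three rails are not open.
Choose a set~$F$ of edges of~$G_j$ that connects the parts in the manner of a spanning tree.

A word $\omega\in\{\text{bottom},\text{top}\}^{m-1-j}$ defines a map $z\mapsto z_\omega$ from $G_j$ to~$G_{m-1}$, by passing to the indicated end of the rail in each step.
This map preserves edges and their labels, and different words give different vertices~$z_\omega$.
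We assign a word~$\omega$ to each edge $zz'\in F$ such that $r(z_\omega)$ and $r(z'_\omega)$ are open, and such that edges with a common end receive different words.
This can be done greedily.
Indeed, the forest~$F$ can be ordered so that each edge meets the earlier ones in at most one of its ends, and then at most $(2j-3)+6$ words are excluded in each step.

The label of $z_\omega z'_\omega$ consists of values from~$[j]$, so all ports in its ladder lie in squares.
As both rails are open, one of these squares has both of its rail edges on the cycles.
Gluing along one such square for each edge of~$F$ yields a single cycle, since no rail is used twice.
\end{proof}

\section{Hamilton paths with prescribed ends}
\label{sec:paths}

\subsection{A path and many cycles}

We first solve a relaxed problem, in which the vertices missed by the path may be covered by cycles and dominoes.
All parity considerations are confined to this step.

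\begin{lemma}
\label{lem:plan}
Let $j\le n-7$ and $Y\subseteq V(G_j)$, and suppose that $U:=Y^{(n-1)}$ is spanned by a cycle~$Z$.
Let $G'$ be the subgraph of~$G_n$ induced by~$Y^{(n)}$.
Let $s$ and~$t$ be distinct vertices of~$G'$, from different color classes if $G'$ is bipartite.
Then the vertices of~$G'$ can be partitioned into an $s$--$t$ path, cycles, and dominoes, such that
\begin{enumerate}
\item all but at most four rails are subpaths of parts, and
\item every part contains a rail edge.
\end{enumerate}
\end{lemma}

\begin{proof}
We \emph{mark} $s$ and~$t$, and in one situation below two more vertices.
A \emph{plan} declares each edge within~$U$ to be \emph{empty}, \emph{single}, or \emph{double}.
For a double edge we select the bottom and the top rung of its ladder.
For a single edge we select one of these two rungs, and we call this choice the \emph{side} of the edge.

Consider a rail with heights $0,\ldots,k$.
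Its \emph{type} is $(\alpha,\beta)$ if there are $\alpha$ selected rungs at its bottom and $\beta$ at its top.
List $\alpha$ copies of~0, the heights of the marks, and $\beta$ copies of~$k$ in weakly increasing order.
We say that the type is \emph{feasible} if this list $h_1,\ldots,h_{2\ell}$ has even length and
\begin{equation}
\label{eq:gaps}
h_{2i+1}-h_{2i}\text{ is odd for }i=0,\ldots,\ell,\qquad\text{where }h_0:=-1\text{ and }h_{2\ell+1}:=k+1.
\end{equation}
In this case we select the subpaths of the rail from height $h_{2i-1}$ to height~$h_{2i}$ for $i=1,\ldots,\ell$.
By~\eqref{eq:gaps} they are disjoint, and the remaining vertices of the rail can be covered by dominoes.
Each marked vertex is then incident with one selected edge, and each other vertex outside the dominoes with two.
Hence a plan in which all types are feasible yields a partition into an $s$--$t$ path, cycles, and dominoes.
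Table~\ref{tab:types} lists the types we need, each of which is immediate from~\eqref{eq:gaps}.

\begin{table}[ht]
\caption{Feasible types. The letters e and o stand for a mark of even and odd height, respectively, in any order along the rail.}
\label{tab:types}
\begin{tabular}{l|l|l}
marks & even rail & odd rail\\ \hline
none & $(1,1),(0,0),(2,2)$ & $(1,1),(2,0),(0,2)$\\
e & $(0,1),(1,2)$ & $(1,0),(0,1)$\\
o & $(1,0),(2,1)$ & $(2,1),(1,2)$\\
eo & $(1,1)$ & $(1,1)$\\
ee & $(0,2)$ & $(0,0)$\\
oo & $(2,0)$ & $(2,2)$\\
eeo & & $(0,1)$ if the lowest mark is e, otherwise $(1,0)$\\
ooe & & $(2,1)$ if the lowest mark is o, otherwise $(1,2)$
\end{tabular}
\end{table}

We use two patterns along paths in~$U$.
In \emph{pattern~A} all edges are single, with alternating sides.
In \emph{pattern~B} the edges are alternately empty and double.
Both give type $(1,1)$ to the inner rails, and an unmarked rail of this type is selected entirely.
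By the first row of the table, we may \emph{interrupt} pattern~A at an unmarked odd rail and pattern~B at an unmarked even rail, by making the same choice for both edges there.
With at most one interruption, the choices for the first and last edge of the path can be made independently.

In each plan below, at most four rails are marked or have a type other than~$(1,1)$, which gives~(i).
We verify~(ii) for the path as we go, and for the cycles at the end.
Let $s\in r(x)$ and $t\in r(w)$.

\medskip
\textbf{Case 1:} There are both even and odd rails over~$U$.

First suppose that $x\ne w$.
We use pattern~A on one of the two $x$--$w$ paths of~$Z$, and pattern~B on the other.
By the table, a marked even rail prescribes its edge in pattern~A and accepts both choices in pattern~B, and for a marked odd rail it is the other way round.
\begin{itemize}[leftmargin=6mm]
\item If $r(x)$ and~$r(w)$ are odd, use pattern~B on a path with an even rail, and interrupt it there if necessary.
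Start pattern~A at~$x$ with a rung that is not incident with~$s$.
Then $s$ is incident with a selected rail edge.
\item If both are even, use pattern~A on a path with an odd rail, and interrupt it there if necessary.
Start pattern~B at~$x$ with an empty edge.
Again $s$ is incident with a selected rail edge.
\item If $r(x)$ is odd and $r(w)$ is even, then no interruption is needed, and we use pattern~A on a path that has an inner vertex.
The selected edge at~$s$ is a rail edge, or a rung leading to the first inner rail of this path, which is selected entirely.
The opposite situation is symmetric.
\end{itemize}

Now suppose that $x=w$.
If $r(x)$ is odd, then one of $(0,0),(1,1),(2,2)$ is feasible for it.
We realize this type by pattern~B around~$Z$, interrupted at an even rail if necessary.
If $r(x)$ is even, then one of $(2,0),(1,1),(0,2)$ is feasible.
We realize it by pattern~A around~$Z$, interrupted at an odd rail if necessary.
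A path of selected rungs stays among the bottom vertices or among the top vertices, so the $s$--$t$ path contains a rail edge.

\medskip
In the remaining two cases, all rails over~$U$ have the same size, and all rungs of~$G'$ preserve heights.
If $Z$ has even length, we call a chord \emph{odd} if it creates odd cycles with~$Z$.
Then $G'$ is bipartite if and only if $Z$ has even length and no odd chord.
Let $Z^+$ consist of~$Z$ and one odd chord, if $Z$ has even length and such a chord exists, and let $Z^+:=Z$ otherwise.

\medskip
\textbf{Case 2:} All rails over~$U$ are even.

If $x\ne w$, we use pattern~A on an $x$--$w$ path~$I$ in~$Z^+$.
The sides prescribed at its two ends agree if and only if the heights of $s$ and~$t$ have the same parity.
So we need the length of~$I$ plus these two heights to be odd.
If $G'$ is bipartite, this is the assumption on $s$ and~$t$.
Otherwise $Z^+$ contains $x$--$w$ paths of both parities.
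For odd~$Z$ this is clear, and for even~$Z$ there is a path through the chord, as $Z^+$ is 2-connected.
In this plan $s$ is incident with a selected rail edge.

If $x=w$ and the heights of $s$ and~$t$ have different parity, let $I$ be an edge of~$Z$ at~$x$, and make it double.
If they have the same parity, then $G'$ is not bipartite, so $x$ lies on an odd cycle~$I$ of~$Z^+$.
We use pattern~A around~$I$, starting and ending at~$x$ with the required side.
As rungs preserve heights, in both situations the $s$--$t$ path contains a rail edge.

It remains to cover $Z-V(I)$, which consists of at most two paths.
We make the edges of a maximum matching of these paths double.
This leaves at most two unmarked rails of type~$(0,0)$.

\medskip
\textbf{Case 3:} All rails over~$U$ are odd.

Write $Z=(z_1,\ldots,z_N)$, and give the vertex of height~$h$ on~$r(z_i)$ the \emph{sign} $(-1)^{i+h}$.

If $N$ is even and $s$ and~$t$ have the same sign, we need a preparation.
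In this situation $G'$ is not bipartite, so there are odd chords.
Both ends of a rung over an odd chord have the same sign, and we claim that both signs occur among these rungs.
This is clear if the ladder of some odd chord contains a square.
Otherwise the ladder of every odd chord is a single 6-cycle, with rail edges of values~$n-1$ and~$a$, say.
As neither of the two $(a,n)$-edges is a bar, the forcing rule shows that neither fence $f(n-2,n,L)$ is contracted, so $a=n-2$.
Thus every odd chord has label $(n-2,n-1)$, and it is a rail edge of~$G_{n-1}$.
Since $n-2-j\ge5$, Lemmas~\ref{lem:fiber} and~\ref{lem:ladder}~(iv) show that it lies in a square of~$G_{n-1}$ within~$U$.
The rungs of this square have other labels, so they are not odd chords.
Hence the opposite edge is an odd chord whose ends have indices of the other parity.
The bottom rungs over these two chords have opposite signs, which proves the claim.

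We now choose a rung~$uv$ over an odd chord whose sign is opposite to that of $s$ and~$t$, and we take this chord for~$Z^+$.
We mark $u$ and~$v$, and we add the edge~$uv$ once the plan is complete, so that $u$ and~$v$ obtain degree two.
This edge is not counted in the types.

In all situations, let $c_i$ be the sum of the signs of the marks on~$r(z_i)$.
There are numbers $\nu_0,\ldots,\nu_N\in\{-1,0,1\}$ with
\[
\nu_i=\nu_{i-1}-c_i\quad(i=1,\ldots,N)\qquad\text{and}\qquad \nu_N=(-1)^N\nu_0 .
\]
Indeed, for odd~$N$ there are two marks, and we take $\nu_0:=\frac12\sum_i c_i$.
For even~$N$ we have $\sum_i c_i=0$, with at most two marks of each sign, so all partial sums lie in an interval of length two.

Put $\mu_i:=1+(-1)^i\nu_i$, and note that $\mu_0=\mu_N$.
We make the edge $z_iz_{i+1}$ empty, single, or double if $\mu_i$ is 0, 1, or~2, respectively.
If $r(z_i)$ has $e$ marks of even height and $o$ marks of odd height, then its type satisfies
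\[
\alpha+\beta=\mu_{i-1}+\mu_i=2-(-1)^ic_i=2-e+o,
\]
as the table requires.
At most one rail has three marks, namely $s$, $t$ and one of $u,v$, and then they are of the kind eeo or ooe.

The single edges form disjoint paths or all of~$Z$, and we use pattern~A on them.
If they form all of~$Z$ and $N$ is odd, we interrupt it at one unmarked rail.
Every other rail with even $\alpha+\beta$ obtains $\alpha=\beta$, which is feasible.
The rails with odd $\alpha+\beta$ are at the ends of the paths, and they accept both sides unless they have three marks.
We may therefore prescribe the side at one of them, and so all types can be made feasible.

If $x=w$, then the $s$--$t$ path contains a rail edge, as rungs preserve heights.
Otherwise no rail has three marks.
If $s$ or~$t$ is the only mark on its rail, we choose the side there so that the rung of the single edge avoids this vertex.
If each of them shares its rail with one of $u,v$, then $xw$ is a chord.
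Hence the selected edge at~$s$ is a rail edge, or it leads to an unmarked rail that is selected entirely.

\medskip
Finally, suppose that in one of the three cases some cycle of the partition consists only of rungs.
It stays among the bottom vertices, among the top vertices, or at one height, so it projects injectively to a cycle of~$Z^+$.
It avoids all entirely selected rails, so it has at most four vertices.
However, $Z$ has at least $2^{n-1-j}>4$ vertices, every other cycle of~$Z^+$ is odd, and there are no triangles.
This contradiction completes the proof of~(ii).
\end{proof}

\subsection{A sparse set with connected complement}

We fix a partition of~$G_j$ as in Lemma~\ref{lem:units}, and we call its parts \emph{units}.
A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph.

\begin{lemma}
\label{lem:sparse}
Let $j\ge36$, let $z_1,z_2\in V(G_j)$, and let $X_0\subseteq V(G_j)$ be a connected set of at most five vertices.
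If one of the units is a 5-cycle, assume that $X_0$ is this unit.
Then there is a union of units $T\supseteq X_0\cup\{z_1,z_2\}$ such that both $T$ and its complement are connected, and every vertex of~$G_j$ has at most nine neighbors in~$T$.
\end{lemma}

\begin{proof}
Let $X$ be the union of the units that meet~$X_0$.
It consists of one 5-cycle or of at most five edges, and all other units are edges.
Contract $X$ and each of the other units to one node each.
Let $T$ be the union of~$X$ and of the units on two shortest paths, from the nodes containing $z_1$ and~$z_2$ to the node~$X$.
Clearly, $T$ is connected.

The \emph{level} of a vertex is the distance of its node from~$X$.
Levels of adjacent vertices differ by at most one, and $T$ has at most two units on each positive level.
As there are no triangles, a vertex is adjacent to at most one end of any edge.
It therefore has at most $5+2+2=9$ neighbors in~$T$.
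Similarly, for $v\in T$ there are at most $10+6\cdot4-1=33$ other vertices of~$T$ within distance three of~$v$.
These include all vertices of~$T$ that share a 2-face with~$v$.

For $v\in T$, let $N_v$ be the set of its neighbors outside~$T$.
The vertex figure of the quotientope at~$v$ is a polytope of dimension $j-2\ge34$.
Its vertices and edges correspond to the edges and 2-faces at~$v$, and its graph is 34-connected by Balinski's theorem~\cite{Bal}.
For each $u\in T\setminus\{v\}$ that shares a 2-face with~$v$, we delete one element of this graph.
If $u$ is adjacent to~$v$, it is the vertex corresponding to~$uv$.
Otherwise it is the edge corresponding to the unique 2-face that contains $u$ and~$v$.
After these at most 33 deletions, the graph is still nonempty and connected.
Its vertices correspond to~$N_v$, and its edges to 2-faces that meet $T$ only in~$v$.
Walking around these 2-faces shows that $N_v$ lies in a single component of~$G_j-T$.

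An edge $vv'$ within~$T$ lies in at least 34 of the 2-faces, and every further vertex lies in at most one of those.
Hence one of them meets $T$ only in $v$ and~$v'$, so $N_v$ and~$N_{v'}$ lie in the same component.
As $T$ is connected, this component contains all sets~$N_v$.
Every component of $G_j-T$ has a neighbor in~$T$, so there is only one.
\end{proof}

\subsection{Gluing the pieces}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $G$ be the graph of a quotientope of dimension at least~47.
If $G$ is not bipartite, then it is Hamilton-connected.
If $G$ is bipartite, then it is Hamilton-laceable.
\end{theorem}

\begin{proof}
We have $G=G_n$ for an essential congruence on~$S_n$ with $n\ge48$.
Splitting at all loops writes $G$ as a Cartesian product of quotient graphs without loops.
If all factors have dimension at most two, then they are edges and cycles, and Theorem~\ref{thm:CQ} applies.
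Otherwise we reorder the factors so that the last one has dimension at least three.
We may thus assume that there is no loop at $n-1$ or at~$n-2$.

Let $s$ and~$t$ be distinct vertices, from different color classes if $G$ is bipartite.
Put $q:=\lfloor n/4\rfloor$ and $j:=n-q$.
Then
\begin{equation}
\label{eq:param}
q\ge12,\qquad j\ge36,\qquad j-q\ge24,\qquad 2^{q-2}\ge 6q+10\ge2j+4 .
\end{equation}

\textbf{Step 1: Splitting the graph.}
If one of the units of~$G_j$ is a 5-cycle, let $X_0$ be this unit.
Otherwise let $X_0$ be the projection to~$G_j$ of a 5-cycle of~$G$, or a single vertex if $G$ has no 5-cycle.
Apply Lemma~\ref{lem:sparse} to~$X_0$ and the projections of $s$ and~$t$ to obtain the set~$T$.
By the choice of~$X_0$ and Theorem~\ref{thm:bip}, the connected subgraph induced by~$T^{(n)}$ is bipartite only if $G$ is.

Let $U:=T^{(n-1)}$ and $W:=V(G_{n-1})\setminus U$.
By~\eqref{eq:param} and Lemma~\ref{lem:union} with $m=n-1$, each of $U$ and~$W$ is spanned by a cycle.
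Lemma~\ref{lem:lift} gives a cycle~$D$ on~$W^{(n)}$ in which all but at most three rails are open.
Lemma~\ref{lem:plan} gives a partition of~$U^{(n)}$ into an $s$--$t$ path, cycles, and dominoes.
We call a rail over~$U$ \emph{whole} if it is a subpath of a part, and \emph{broken} otherwise.
At most four rails are broken.

\textbf{Step 2: Matching $U$ into~$W$.}
Every vertex of~$T$ has at least $(j-1)-9$ neighbors outside~$T$.
By Lemma~\ref{lem:fiber} and~\eqref{eq:param}, every $x\in U$ therefore has at least
\[
(j-10)-(q-1)-3\ge12
\]
neighbors in~$W$ whose rails are open in~$D$.
By the same lemma, every vertex of~$W$ has at most nine neighbors in~$U$.
Hall's theorem gives an injection $x\mapsto x^*$ from $U$ to~$W$ such that $xx^*$ is an edge and $r(x^*)$ is open in~$D$.

The label of~$xx^*$ consists of values from~$[j]$, so each port of~$r(x)$ lies in a square of this ladder.
Call the port \emph{good} if the opposite edge of the square belongs to~$D$.
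More than half of the ports of~$r(x)$ are good.
So at most one of them is not good, and this can only happen if $|P_n|=3$.

\textbf{Step 3: Absorbing the small parts.}
In each part that contains no whole rail, pick a rail edge, which exists by Lemma~\ref{lem:plan}~(ii).
It lies on a broken rail.
Call a picked edge \emph{bad} if it is not a good port.
We put all bad ports into one group, and we group the other bad edges by their value.
Each broken rail contributes at most one edge to each group, so a group has at most four members.

We process the bad edges one by one.
Let $e$ be a bad edge on~$r(x)$.
By Lemma~\ref{lem:fiber}, the vertex~$x$ has at least $q-1\ge11$ neighbors~$y$ in~$U$.
For at most three of them $r(y)$ is broken, for at most four the edge~$e$ is not in a square of the ladder of~$xy$, and at most three were chosen for earlier members of the group of~$e$.
Choose one of the remaining neighbors~$y$.
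The edge of~$r(y)$ opposite to~$e$ has not been used before, since edges of equal value are in the same group.
Glue the part containing~$e$ to the part containing the vertices of~$r(y)$ along this square.

During this process, a whole rail loses at most one port, and it loses none if $|P_n|=1$.
It therefore remains open in its part, and so it retains a good port.

\textbf{Step 4: Gluing everything to~$D$.}
Now every part contains a good port, and we choose one in each part.
As $x\mapsto x^*$ is injective, the opposite edges on~$D$ are distinct.
We can thus glue all parts to~$D$, one after the other.
One of the parts is an $s$--$t$ path and all others are cycles or dominoes, so the result is a Hamilton path of~$G$ from $s$ to~$t$.
\end{proof}

\begin{remark}
\label{rem:small}
In dimension~2, the conclusion of Theorem~\ref{thm:main} fails for the pentagon and the hexagon.
In dimension~3 it fails for the associahedron, the flip graph on the 14 triangulations of a hexagon, which is not bipartite.
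Let $s$ and~$t$ be the two triangulations without a long diagonal.
The other twelve form three disjoint 4-cycles, one for each long diagonal.
After deleting $s$ and~$t$, two opposite vertices of each 4-cycle have degree two.
A Hamilton path of the remaining graph would have no end in one of the three 4-cycles, so it would contain all four edges of that cycle.
Hence there is no Hamilton path from $s$ to~$t$.
\end{remark}

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=4mm]
\item
We conjecture that Theorem~\ref{thm:main} holds in all dimensions at least~4, which would be best possible by Remark~\ref{rem:small}.
Our threshold comes from the requirements $j\ge36$ in Lemma~\ref{lem:sparse} and $q\ge12$ in Step~3.
Reaching dimension~4 seems to need a different way of joining the parts from Lemma~\ref{lem:plan}.

\item
Does the same dichotomy hold in large dimension for quotientopes of type~$B$, or for the quotients arising from supersolvable arrangements in~\cite{BCMMM}?
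There a ladder may have several exceptional cells, and they may be longer.

\item
The Hamilton paths of~\cite{HM} are computed by a greedy rule.
Can a path with prescribed ends be generated with delay and memory polynomial in~$n$, given an oracle for the contracted fences?
\end{itemize}

\end{document}
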